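\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ba}{\boldsymbol\alpha}

\title{A Short Proof of the Monodromy Formula for Linear $q$-Difference Systems with Coefficient Matrix $Ax+B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Lin, Tang and Xu on the asymptotics and the central connection matrix of generic $q$-isomonodromic deformations, in every rank and for all $|q|\neq1$. We pass to the Fourier dual system. Its connection matrix is a matrix of theta functions, and the deformations conjugate it by powers of the dual variable. The exponents are then zeros of its principal minors, the asymptotics come from one Neumann series, and the connection formula comes from one partial fraction expansion.
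\end{abstract}

\tableofcontents

\section{Introduction}

Fix $q\in\C^*$ with $|q|\neq1$, together with its argument. This paper concerns the $n\times n$ system
\begin{equation}\label{sys}
\frac{Y(qx)-Y(x)}{(q-1)x}=\Bigl(U+\frac{\Phi}{x}\Bigr)Y(x),\qquad U=\diag(u_1,\dots,u_n),
\end{equation}
where the $u_i$ are nonzero and $u_i/u_j\notin q^\Z$ for $i\ne j$. Put $A=I+(q-1)\Phi$. The formal exponents $\ba=\diag(\alpha_1,\dots,\alpha_n)$ are chosen so that
\begin{equation}\label{spec}
\Spec(U^{-1}A)=\{z_1,\dots,z_n\},\qquad z_k:=a_k/u_k,\qquad a_k:=q^{\alpha_k}.
\end{equation}
Let $T_k$ be the shift $u_k\mapsto qu_k$, and let $\hat k$ be the set of indices other than $k$. In the block decomposition $(\hat k,k)$, the \textbf{$q$-isomonodromy equations} of \cite{LTX} read
\begin{subequations}\label{iso}
\begin{gather}
T_k\Phi=V_k\Phi V_k^{-1},\qquad T_kW=V_kW,\qquad
V_k=\begin{pmatrix}I&0\\w&1\end{pmatrix}\begin{pmatrix}I&v\\0&1\end{pmatrix},\\
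v=(A_{\hat k\hat k}-z_kU_{\hat k\hat k})^{-1}A_{\hat kk},\qquad
w=a_k^{-1}A_{k\hat k}\bigl(I-U_{\hat k\hat k}/(qu_k)\bigr)^{-1}.\label{vw}
\end{gather}
\end{subequations}
Write $[B]_q=(q^B-I)/(q-1)$, and let $[B]^q$ be a branch of $\log_q(I+(q-1)B)$. A \textbf{solution} is a triple $(\Phi(u),W(u);\ba)$ on a fixed lattice $\mathcal L=\prod_k u_k^0q^\Z$ that satisfies \eqref{spec} and \eqref{iso}, with $W^{-1}[\Phi]^qW=\Lambda$ constant and diagonal. Arguments of the $u_k^0$ are fixed, and all limits are taken in $\mathcal L$.

The canonical fundamental solutions of \eqref{sys} are the unique ones of the form
\[
Y^{[0]}=(I+O(x))\,x^{[\Phi]^q},\qquad Y^{[\infty]}=(I+O(x^{-1}))\,x^{\ba}e_q(q^{-\ba}Ux),
\]
whose first factors are power series in $x$ and $x^{-1}$. Here $e_q(y)=1/((1-q)y;q)_\infty$ for $|q|<1$, and $e_{q^{-1}}(y)=e_q(-y)^{-1}$. The \textbf{central connection matrix} is $C(x)=(Y^{[\infty]})^{-1}Y^{[0]}W$. Our goal is a direct derivation of the asymptotics of a generic solution and of the formula for $C(x)$.

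\subsection{Background and Motivation}

Connection matrices of $q$-difference systems, and their relation to matrix factorization, are due to Birkhoff \cite{Bi}. For $n=3$, equations \eqref{iso} give the $q$-Painlev\'e VI equation \cite{KK}. Mano \cite{Mano} computed its asymptotics by splitting the connection matrix into two hypergeometric ones, and Ohyama, Ramis and Sauloy \cite{ORS} established such splittings in general for that equation. Roffelsen \cite{Ro} turned them into a Riemann--Hilbert analysis; see also \cite{DR}. Ma \cite{Ma} constructed the deformations in every rank from matrix divisors.

Theorem~\ref{main} below is due to Lin, Tang and Xu \cite{LTX}, and its differential model is in \cite{TX}. Their proof first builds solutions with a prescribed leading term by nonlinear Picard iteration, and checks that the different directions are compatible. It then factorizes the canonical solutions, using $q$-Borel sums with a separate direction for each column, and inserts the hypergeometric connection formulas of \cite{LMX}. Finally it inverts the result to obtain genericity.

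The proof given here needs none of these steps, and it uses no result of \cite{LTX}. Its tools are classical.
\begin{itemize}
\item Laplace duality is known for differential systems \cite{BJL,Ha}, and was applied to \eqref{sys} with $n=3$ in \cite{KK}. Evaluating a Laplace integral with theta kernel by residues is a method of Zhang \cite{Zh}.
\item The estimate in Section~\ref{S:step} is the familiar one for orthogonal polynomials on the circle with an analytic weight; compare \cite{GC,BDJ}.
\item Solvability is controlled by a Fredholm alternative, as is usual for Riemann--Hilbert problems; see \cite{DR} for $q$-Painlev\'e VI.
\end{itemize}
What we add is the observation that, for the dual system, the whole theorem is about factorizing the upper-left submatrices of one theta matrix. Upper-left submatrices of a monodromy matrix play a similar role in \cite{TX}.

\subsection{Main Results}

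In Section~\ref{S:dual}, we attach to $A$ a theta matrix $N(\mu)=Q(\mu)P(\mu)$, and we read $C(x)$ from the residues of $Q^{-1}$. In Section~\ref{S:iso}, we show that $T_k$ conjugates $N$ by a diagonal power of $\mu$, and that the upper-left submatrices of a generic $N$ can be factorized as well. In Section~\ref{S:asym}, we compare two consecutive factorizations as $u_k\to\infty$. In Section~\ref{S:formula}, we compute the residues.

Let $B^{[k]}$ be the upper-left $k\times k$ submatrix of $B$, and put
\[
\delta_kB=\diag\bigl(B^{[k]},[\alpha_{k+1}(B)]_q,\dots,[\alpha_n(B)]_q\bigr),\qquad
q^{\alpha_s(B)}=\frac{\det(I+(q-1)B^{[s]})}{\det(I+(q-1)B^{[s-1]})}.
\]
For a pair $(\Phi_0,W_0)$, let $\lambda^{(k)}_1,\dots,\lambda^{(k)}_k$ be the eigenvalues of $[\Phi_0^{[k]}]^q$. The eigenvalue--minor coordinates of \cite{LTX} consist of these and of
\[
\eta^{(k)}_r=\frac{\det(\Phi_0-[\lambda^{(k)}_r]_qI)^{1,\dots,k}_{1,\dots,k-1,k+1}}{\prod_{s\ne r}([\lambda^{(k)}_s]_q-[\lambda^{(k)}_r]_q)}\quad(k<n),\qquad \eta^{(n)}_r=(W_0)_{nr},
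\]
where the upper indices label rows. Branches are normalized by
\begin{equation}\label{trace}
\lambda^{(k)}_1+\dots+\lambda^{(k)}_k=\alpha_1+\dots+\alpha_k,\qquad 1\le k\le n.
\end{equation}
When a level $k$ is fixed, we drop its label and mark objects of level $k-1$ by a prime. Thus $\lambda_i=\lambda_i^{(k)}$ and $\lambda'_r=\lambda_r^{(k-1)}$. A product over $s$ runs through the indices of the level concerned.

For $|q|<1$, put $\theta_q(y)=\sum_{m\in\Z}q^{m(m-1)/2}y^m$ and $\Gamma_q(y)=(1-q)^{1-y}(q;q)_\infty/(q^y;q)_\infty$, and set
\begin{align*}
\mathsf b^{(k)}_i&=\frac{\prod_{s\ne i}\Gamma_q(\lambda_s-\lambda_i)}{\prod_s\Gamma_q(\lambda'_s-\lambda_i)},\\
\mathsf t^{(k)}_{ir}(\tau)&=\frac{[\lambda_i]_q-[\lambda'_r]_q}{\eta'_r}
\prod_{s\ne i}\frac{\Gamma_q(\lambda_s-\lambda_i)}{\Gamma_q(\lambda_s-\lambda'_r)}
\prod_{s\ne r}\frac{\Gamma_q(\lambda'_s-\lambda'_r)}{\Gamma_q(\lambda'_s-\lambda_i)}\,
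\frac{\theta_q(-q^{\lambda'_r-\lambda_i}\tau)}{\theta_q(-\tau)}\,\tau^{\lambda'_r-\lambda_i}.
\end{align*}
For $|q|>1$, put $p=q^{-1}$ and $\arg(q-1)=\arg q+\arg(1-p)$, and set instead
\begin{align*}
\mathsf b^{(k)}_i&=\frac{\prod_{s\ne i}\Gamma_p(1+\lambda_i-\lambda_s)}{\prod_s\Gamma_p(1+\lambda_i-\lambda'_s)},\\
\mathsf t^{(k)}_{ir}(\tau)&=\frac{\eta'_r}{[\lambda_i]_q-[\lambda'_r]_q}
\prod_{s\ne i}\frac{\Gamma_p(1+\lambda_i-\lambda_s)}{\Gamma_p(1+\lambda'_r-\lambda_s)}
\prod_{s\ne r}\frac{\Gamma_p(1+\lambda'_r-\lambda'_s)}{\Gamma_p(1+\lambda_i-\lambda'_s)}\,
\frac{\theta_p(-q^{\lambda_i-\lambda'_r}/\tau)}{\theta_p(-1/\tau)}\,\tau^{\lambda_i-\lambda'_r}.
\end{align*}
In both cases let
\[
\Sigma_{rj}=\sum_{(i_j,\dots,i_n)}\mathsf b^{(j)}_{i_j}\prod_{k=j+1}^n\mathsf t^{(k)}_{i_ki_{k-1}}(u_k/u_j),
\qquad\text{summed over } 1\le i_k\le k,\ i_n=r.
\]

\begin{thm}[{\cite[Theorem 1.1]{LTX}}]\label{main}
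Let $(\Phi(u),W(u);\ba)$ be a solution whose initial value $\Phi(u^0)$ lies outside a certain set of Lebesgue measure zero. Then there are constant matrices $(\Phi_0,W_0)$ and functions $\Phi_k(u_1,\dots,u_k)$, with $\Phi_n=\Phi$, that have the following properties. We write $D_k=[\delta_k\Phi_k(u)]^q$.
\begin{enumerate}
\item[(i)] We have $q^{\alpha_k}=\det(I+(q-1)\Phi_0^{[k]})/\det(I+(q-1)\Phi_0^{[k-1]})$ for all $k$. For $k<n$, the shrinking condition holds:
\[
\max_{i,j}\Bigl|\operatorname{Re}(\lambda^{(k)}_i-\lambda^{(k)}_j)-\frac{\arg q}{\ln|q|}\operatorname{Im}(\lambda^{(k)}_i-\lambda^{(k)}_j)\Bigr|<1 .
\]
\item[(ii)] With the products ordered from left to right,
\begin{subequations}
\begin{align}
\lim_{u_{k+1}\to\infty}\cdots\lim_{u_n\to\infty}[\delta_k\Phi(u)]^q&=D_k,\label{La}\\
\lim_{u_2\to\infty}\cdots\lim_{u_n\to\infty}u_1^{\ad\ba}\prod_{s=1}^{n-1}\Bigl(\frac{u_{s+1}}{u_s}\Bigr)^{\ad D_s}\Phi(u)&=\Phi_0,\label{Lb}\\
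\lim_{u_2\to\infty}\cdots\lim_{u_n\to\infty}u_1^{\ba}\prod_{s=1}^{n-1}\Bigl(\frac{u_{s+1}}{u_s}\Bigr)^{D_s}u_n^{-[\Phi(u)]^q}W(u)&=W_0.\label{Lc}
\end{align}
\end{subequations}
\item[(iii)] For $|q|<1$ and for $|q|>1$, respectively,
\begin{subequations}
\begin{align}
(C(x)^{-1})_{rj}&=\frac1{\eta^{(n)}_r}\,
\frac{\theta_q(-q^{-\lambda^{(n)}_r}(1-q)xu_j)}{\theta_q(-q^{-\alpha_j}(1-q)xu_j)}\,
((1-q)xu_j)^{\alpha_j-\lambda^{(n)}_r}\,\Sigma_{rj},\label{Cless}\\
C(x)_{jr}&=\eta^{(n)}_r\,
\frac{\theta_p(q^{-\lambda^{(n)}_r}(q-1)xu_j)}{\theta_p(q^{-\alpha_j}(q-1)xu_j)}\,
((q-1)xu_j)^{\lambda^{(n)}_r-\alpha_j}\,\Sigma_{rj}.\label{Cmore}
\end{align}
\end{subequations}
\end{enumerate}
\end{thm}

\begin{rmk}
The normalization \eqref{trace} is implicit in \cite{LTX}, and part (iii) needs it already for $n=1$. The proof covers arbitrary branches. Parts (i) and (ii) are then unchanged, while \eqref{Cless} and \eqref{Cmore} acquire the factors $(1-q)^{\epsilon_j}$ and $(1-p)^{-\epsilon_j}$, where $\epsilon_j=\sum_s\lambda_s^{(j)}-\sum_s\lambda_s^{(j-1)}-\alpha_j$.
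\end{rmk}

\subsection{Further Directions}

Conditions (G0)--(G3) of Proposition~\ref{generic} describe the exceptional set. It would be natural to study solutions for which a principal minor of $N$ has a multiple zero, since logarithms should then appear in the asymptotics. One may also ask whether $N$ simplifies the limit $q\to1$ treated in \cite{LTX}, which we do not consider.

\section{The Dual $q$-Difference System}\label{S:dual}

From here until Section~\ref{S:more} we assume $|q|<1$, except in Lemma~\ref{alg}. After fixing notation, we construct the theta matrix and then relate it to $C(x)$.

\subsection{Notation}

Put $\N=\{0,1,\dots\}$, $(y)_\infty=(y;q)_\infty$ and $\vartheta(y)=(y)_\infty(q/y)_\infty$. Then
\[
\theta_q(-y)=(q)_\infty\vartheta(y),\qquad \vartheta(qy)=\vartheta(1/y)=-y^{-1}\vartheta(y).
\]
We use two standard facts about holomorphic functions $f$ on $\C^*$.
\begin{itemize}
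\item If $f(q\mu)=\tau f(\mu)$ with $\tau\notin q^\Z$, then $f=0$.
\item For $k\ge1$ and $b\neq0$, the solutions of $f(\mu)=b(-\mu)^{-k}f(\mu/q)$ form a space $\Theta_k(b)$ of dimension $k$. Its elements are the multiples of the products $\prod_{i=1}^k\vartheta(\ell_i/\mu)$ with $\prod\ell_i=b$.
\end{itemize}
A tuple in $\C^*$ is \textbf{nonresonant} if its entries lie on distinct $q$-spirals. We write $Z=\diag(z_1,\dots,z_n)$, and $e_k$ and $E_k$ for the $k$-th unit vector and diagonal matrix unit. The $k$-th column and row of $B$ are $B_{*k}$ and $B_{k*}$.

\subsection{The Theta Matrix}

\begin{defi}
A \textbf{theta matrix} is a holomorphic matrix function on $\C^*$ with
\begin{equation}\label{N}
N(\mu)=-\mu^{-1}UN(\mu/q)Z,\qquad\text{equivalently}\qquad N_{ij}(\mu)=M_{ij}\,\vartheta(u_iz_j/\mu),\quad M_{ij}\in\C.
\end{equation}
Suppose that $\det N=c\prod_i\vartheta(\ell_i/\mu)$ with $c\neq0$ and $\ell=(\ell_i)$ nonresonant. An \textbf{$\ell$-factorization} is an identity $N=QP$ in which $P$ is entire, $Q$ is entire in $1/\mu$, and
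\[
Q(\infty)=I,\qquad \det Q=\prod_i(\ell_i/\mu)_\infty,\qquad \det P=c\prod_i(q\mu/\ell_i)_\infty .
\]
\end{defi}

Note that $\det Q$ and $\det P$ have simple zeros, on the disjoint sets $\bigcup\ell_iq^{\N}$ and $\bigcup\ell_iq^{-\N-1}$.

\begin{pro}\label{dict}
Let $z$ and $\ell$ be nonresonant.
\begin{enumerate}
\item[(a)] Let $\Spec A=\ell$ and $U^{-1}AP^0=P^0Z$ with $P^0$ invertible. Put $\mathcal A(\mu)=U^{-1}(A-\mu)$. The equations
\begin{equation}\label{QP}
Q(\mu)=-\mu^{-1}UQ(\mu/q)\mathcal A(\mu),\qquad P(\mu/q)Z=\mathcal A(\mu)P(\mu)
\end{equation}
have unique power series solutions with $Q(\infty)=I$ and $P(0)=P^0$. Their product is an $\ell$-factorization of a theta matrix.
\item[(b)] A theta matrix has at most one $\ell$-factorization. Each $\ell$-factorization arises as in (a) from a unique pair $(A,P^0)$.
\end{enumerate}
\end{pro}

\begin{proof}
(a) For $m\ge1$, the coefficients of $\mu^{-m}$ in $Q$ and of $\mu^m$ in $P$ satisfy
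\[
Q_{(m)}-q^mUQ_{(m)}U^{-1}=-q^{m-1}UQ_{(m-1)}U^{-1}A,\qquad
P_{(m)}Z-q^mU^{-1}AP_{(m)}=-q^mU^{-1}P_{(m-1)}.
\]
The operators on the left have uniformly bounded inverses, since $u$ and $z$ are nonresonant. Hence both series converge everywhere, locally uniformly in the data. Taking determinants in \eqref{QP} and iterating gives $\det Q$ and $\det P$. Combining the two equations gives \eqref{N}.

(b) If $QP=\bar Q\bar P$, then the two sides of $\bar Q^{-1}Q=\bar PP^{-1}$ have no common pole, so both equal $I$ by Liouville's theorem. Next, \eqref{N} gives
\[
-\mu\,Q(\mu/q)^{-1}U^{-1}Q(\mu)=P(\mu/q)ZP(\mu)^{-1}.
\]
Again the two sides have no common pole. They therefore define an entire function, which is $-\mu U^{-1}+O(1)$ at infinity and so has the form $U^{-1}(A-\mu)$. This is \eqref{QP}. Determinants give $\Spec A=\ell$, and $\mu=0$ gives $U^{-1}AP(0)=P(0)Z$.
\end{proof}

\subsection{The Central Connection Matrix}

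Let $AW=W\diag(\ell_i)$ with $W$ invertible and $\ell_i=q^{\lambda_i}$. By \eqref{QP}, the kernel of $Q(\ell_i)$ is spanned by $W_{*i}$. Hence there is a unique matrix $K$ with
\begin{equation}\label{K}
\lim_{\mu\to\ell_i}(\ell_i/\mu)_\infty\,Q(\mu)^{-1}=W_{*i}K_{i*}.
\end{equation}
The row $K_{i*}$ spans the left kernel of $Q(\ell_i)$, which is also that of $N(\ell_i)$.

\begin{pro}\label{conn}
With $y=(1-q)x$, we have
\[
(C(x)^{-1})_{ij}=K_{ij}\,x^{\alpha_j-\lambda_i}\,\frac{\vartheta(u_jy/\ell_i)}{\vartheta(u_jy/a_j)}.
\]
\end{pro}

\begin{proof}
System \eqref{sys} reads $Y(qx)=(A-yU)Y(x)$. By \eqref{QP}, the column $s=Q^{-1}e_j$ satisfies
\begin{equation}\label{s}
(\mu-A)s(\mu)=\mu u_j^{-1}Us(\mu/q).
\end{equation}
Integrating over a large circle, set
\[
R(y)=\frac{(q)_\infty}{2\pi\mathrm i}\oint s(\mu)\,\vartheta(u_jy/\mu)\,\frac{d\mu}{\mu}.
\]
Termwise integration shows that $R=e_j+O(y^{-1})$ is a power series in $y^{-1}$. From \eqref{s} and $\mu\vartheta(u_jy/\mu)=-u_jy\,\vartheta(qu_jy/\mu)$ we get $(A-yU)R(y)=-u_jyR(qy)$. So $x^{\alpha_j}R(y)/\vartheta(u_jy/a_j)$ solves \eqref{sys} and has the form required of $Y^{[\infty]}_{*j}$. The two are therefore equal.

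Now shrink the contour through circles $|\mu|=\rho|q|^m$ that avoid the poles. On these, \eqref{s} gives $\|s\|\le c^m|q|^{m^2/2}$ for some constant $c$, while
\[
\vartheta(u_jy/(\nu q^m))=(-u_jy/\nu)^mq^{-m(m+1)/2}\,\vartheta(u_jy/\nu).
\]
For small $y$ the integrals thus tend to zero, and $R$ is the sum of the residues at the simple poles $\ell_iq^m$:
\[
R(y)=\sum_i\vartheta(u_jy/\ell_i)\sum_{m\ge0}h_{i,m}y^m,\qquad
h_{i,m}=(q)_\infty\Bigl(-\frac{u_j}{\ell_i}\Bigr)^mq^{-m(m+1)/2}\operatorname*{Res}_{\mu=\ell_iq^m}\frac{s(\mu)}{\mu}.
\]
Here $h_{i,0}=W_{*i}K_{ij}$ by \eqref{K}, and $(A-\ell_iq^m)h_{i,m}=Uh_{i,m-1}$ by \eqref{s}. The latter is the recurrence for a solution $x^{\lambda_i}\sum_m h_{i,m}y^m$ of \eqref{sys}. Hence this solution is $K_{ij}(Y^{[0]}W)_{*i}$. The formula follows for small $x$, and then everywhere by $q$-periodicity.
\end{proof}

\section{$q$-Isomonodromic Deformations}\label{S:iso}

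We first compute the action of $T_k$ on the theta matrix. We then show that the factorizations needed later exist almost everywhere.

\subsection{Shifts of the Theta Matrix}

In this subsection $k$ is fixed and a tilde denotes $T_k$. We abbreviate $E=E_k$, $a=a_k$, $V=V_k$, $U'=U_{\hat k\hat k}$ and $w'=wU'/(qu_k)$.

\begin{lem}\label{alg}
For any $|q|\ne1$, the matrix $L(\mu)=V-a^{-1}E(A-\mu)$ satisfies
\begin{equation}\label{L}
L(\mu)=\begin{pmatrix}I&0\\w'&1\end{pmatrix}(\mu/a)^E\begin{pmatrix}I&v\\0&1\end{pmatrix},\qquad
\tilde{\mathcal A}(\mu)L(\mu)=L(\mu/q)\mathcal A(\mu).
\end{equation}
Moreover, if $(A,W)$ is a solution for the base $q$, then $(A^\top,W^{-\top})$ is a solution for the base $q^{-1}$, with the same numbers $a_k$.
\end{lem}

\begin{proof}
Since $\det(A-z_kU)=0$, the Schur complement formula gives
\begin{equation}\label{eigv}
(A-z_kU)\binom{-v}{1}=0,\qquad\text{in particular}\qquad A_{kk}=a+A_{k\hat k}v.
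\end{equation}
Together with $A_{k\hat k}=a(w-w')$, this proves the first identity. Next, $V^{-1}e_k=\binom{-v}{1}$, so \eqref{eigv} gives $\tilde Ae_k=aV\binom{-U'v/u_k}{1}$. Therefore
\begin{equation}\label{dualL}
V-a^{-1}\tilde AE=\binom{I}{w}\begin{pmatrix}I&U'v/u_k\end{pmatrix}=\tilde UL(0)U^{-1}.
\end{equation}
Using $(\tilde A-\mu)V=V(A-\mu)$, we obtain the second identity:
\[
(\tilde A-\mu)L(\mu)=\bigl(V-a^{-1}(\tilde A-\mu)E\bigr)(A-\mu)=\tilde UL(\mu/q)U^{-1}(A-\mu).
\]

For the last claim, the $(\hat k,k)$ block of \eqref{dualL} gives $\tilde A_{\hat kk}=a(I-U'/u_k)v$. Also $(-w,1)\tilde A=e_k^\top AV^{-1}=a(-w',1)$, which gives $\tilde A_{k\hat k}=w(\tilde A_{\hat k\hat k}-\tilde z_kU')$. Comparing with \eqref{vw}, we see that $V^\top$ is the matrix $V_k$ formed from $(\tilde U,\tilde A^\top)$ in the base $q^{-1}$. It carries $(\tilde A^\top,\tilde W^{-\top})$ to $(A^\top,W^{-\top})$.
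\end{proof}

\begin{pro}\label{shift}
In the setting of Proposition~\ref{dict}(a), and for a suitable choice of $\tilde P^0$,
\[
\tilde N=(\mu/a)^EN(\mu/a)^{-E},\qquad \tilde K_{i*}=K_{i*}(\ell_i/a)^{-E}.
\]
\end{pro}

\begin{proof}
Put $\bar Q=(\mu/a)^EQL^{-1}$ and $\bar P=LP(\mu/a)^{-E}$. By \eqref{L}, they satisfy \eqref{QP} for $(\tilde U,\tilde A)$. The column $P(0)e_k$ is a multiple of the vector in \eqref{eigv}, which $L(0)$ annihilates. Hence $\bar P$ is entire, and $\det\bar P=\det P$.

By \eqref{L}, $\bar Q$ is holomorphic on $\C^*$ and has a block lower triangular unipotent limit at infinity. By \eqref{QP} this limit commutes with $\tilde U$, so it is $I$. Thus $(\bar Q,\bar P)=(\tilde Q,\tilde P)$, which proves the first formula. The second follows from $\tilde Q^{-1}=LQ^{-1}(\mu/a)^{-E}$ and $L(\ell_i)W_{*i}=VW_{*i}=\tilde W_{*i}$.
\end{proof}

Changing $P^0$ only multiplies $N$ on the right by a constant diagonal matrix. Along a solution we may therefore normalize $N$ so that
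\begin{equation}\label{flow}
N_{ij}(\mu;u)=(\mu/a_i)^{-m_i}(\mu/a_j)^{m_j}N_{ij}(\mu;u^0),\qquad u_i=q^{-m_i}u_i^0.
\end{equation}
In particular, the minors $\Delta_k(\mu)=\det N^{[k]}(\mu;u)$ are independent of $u$. We put $\Delta_0=1$. By Proposition~\ref{shift}, the numbers $K_{ij}u_j^{\lambda_i-\alpha_j}$ are independent of $u$ as well.

\begin{rmk}
Almost every initial value extends to a solution on all of $\mathcal L$. Indeed, by Lemma~\ref{alg}, $T_k$ has a rational inverse. Both maps are regular at $A=\diag(a_i)$ for generic $a$, and they fix it. So each finite composition is defined off a proper analytic subset of the connected manifold of pairs $(a,P^0)$. By Propositions~\ref{shift} and~\ref{dict}(b), the result depends only on the endpoint in $\mathcal L$.
\end{rmk}

\subsection{Genericity}

Call a tuple $\ell$ \textbf{shrinking} if its entries are distinct and $|q|<|\ell_i/\ell_j|<|q|^{-1}$ for all $i,j$. For $\ell_i=q^{\lambda_i}$, these inequalities are exactly the condition in Theorem~\ref{main}(i).

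We use the following theorem of Gohberg and Krein \cite{GK}; see also \cite[Chapter 6]{BS}. Let $N$ be a holomorphic invertible matrix function near a circle, and let $\det N$ have winding number zero. Then the block Toeplitz operator with symbol $N$ is Fredholm of index zero. It is invertible if and only if $N=QP$, where $Q^{\pm1}$ are holomorphic outside the circle (including at $\infty$), $P^{\pm1}$ are holomorphic inside, and all are continuous up to the circle.

We also use the analytic Fredholm theorem: in a holomorphic family of Fredholm operators of index zero, the noninvertible members form an analytic subset of the parameter space.

\begin{lem}\label{ae}
Fix $u_1,\dots,u_k$. For almost every $(a,M)\in(\C^*)^k\times\mathrm{Mat}_k(\C)$, the $k\times k$ theta matrix \eqref{N} has the following properties. Its minors $\Delta_k$ and $\Delta_{k-1}$ have no common zero. There is a shrinking tuple $\ell$, unique up to order, with $\Delta_k=c\prod\vartheta(\ell_i/\mu)$ and $c\ne0$. Finally, $N$ has an $\ell$-factorization.
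\end{lem}

\begin{proof}
Let $M'$ consist of the first $k-1$ rows of $M$. For fixed $(a,M')$, the map from the last row of $M$ to $\Delta_k\in\Theta_k(a_1\cdots a_k)$ is linear. Call $(a,M')$ \emph{regular} if this map is bijective. For $M'=(I\mid\mathbf 1)$, with $\mathbf 1$ a column of ones, and for $j<k$, we have
\[
\Delta_k(a_j)=-M_{kj}\,\vartheta(u_k/u_j)\,\vartheta(z_k/z_j)\prod_{s\ne j,k}\vartheta(a_s/a_j).
\]
For generic $a$, the equation $\Delta_k=0$ then forces $M_{kj}=0$ for $j<k$, and hence $M_{kk}=0$. So the regular pairs form the complement of a proper analytic subset, and we may use $(a,M',\Delta_k)$ as coordinates.

The minor $\Delta_{k-1}$ depends only on $(a,M')$, and it is nonzero for a regular pair. Almost every element of $\Theta_k(a_1\cdots a_k)$ has simple zeros of distinct moduli that avoid the zeros of $\Delta_{k-1}$. List these zeros by decreasing modulus, as $\nu_j$ with $\nu_{j+k}=q\nu_j$. The shrinking tuples of zeros are the runs of $k$ consecutive terms. Sliding a run by one place multiplies its product by $q$, so exactly one run has product $a_1\cdots a_k$. This is $\ell$.

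For rational $\rho>0$, let $\Omega_\rho$ be the set of $(a,M',c,\ell)$ such that $(a,M')$ is regular, $c\ne0$, $\prod\ell_i=\prod a_i$, and $|q|\rho<|\ell_i|<\rho$. Eliminating $a_k$ shows that $\Omega_\rho$ is a connected manifold of dimension $k^2+k$. It maps holomorphically to the space of pairs $(a,M)$, which has the same dimension. The images of the $\Omega_\rho$ cover almost all of that space.

For a point of $\Omega_\rho$, the determinant $\Delta_k$ has winding number zero on $|\mu|=\rho$. The Toeplitz operator on this circle is invertible at some point of $\Omega_\rho$. Indeed, it is invertible for $M=I$ with distinct $a_i$ in the annulus, because $N=\diag\vartheta(a_i/\mu)$ visibly factors. So it is invertible for all nearby $(a,M)$, and almost all of these come from $\Omega_\rho$.

Hence the operator is invertible off a null subset of $\Omega_\rho$, whose image is also null. Elsewhere $N=QP$ on the circle, and we may take $Q(\infty)=I$. The formulas $Q=NP^{-1}$ and $P=Q^{-1}N$ continue both factors to $\C^*$, and Liouville's theorem identifies their determinants.
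\end{proof}

\begin{pro}\label{generic}
For $\Phi(u^0)$ outside a null set, the following hold.
\begin{enumerate}
\item[(G0)] The tuples $z$ and $\ell^{(n)}:=\Spec A$ are nonresonant.
\item[(G1)] For $k<n$, we have $\Delta_k=c_k\prod_i\vartheta(\ell^{(k)}_i/\mu)$ with $c_k\ne0$ and $\ell^{(k)}$ shrinking.
\item[(G2)] For $k\le n$, the minors $\Delta_k$ and $\Delta_{k-1}$ have no common zero.
\item[(G3)] For $k\le n$ and every $u\in\mathcal L$, the matrix $N^{[k]}(\,\cdot\,;u)$ has an $\ell^{(k)}$-factorization.
\end{enumerate}
\end{pro}

\begin{proof}
Condition (G0) removes countably many algebraic hypersurfaces. It gives (G3) for $k=n$, by Proposition~\ref{dict}(a). For fixed $a$, the rule \eqref{flow} rescales the entries of $M$ by nonzero factors. So Lemma~\ref{ae}, applied to each $k$ and each of the countably many $u$, gives the remaining conditions for almost every $(a,M)$ at $u^0$.

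On the set where (G0) holds, the map $(a,P^0)\mapsto(a,M)$ is holomorphic. It is locally injective by Proposition~\ref{dict}(b), since $\det N$ determines $\ell^{(n)}$ locally. The dimensions agree, so it is locally biholomorphic, and the bad pairs $(a,P^0)$ form a null set. This set is invariant under rescaling the columns of $P^0$. The orbits of rescaling are the components of the fibres of the submersion $(a,P^0)\mapsto A=UP^0ZP^{0\,-1}$. By Fubini's theorem, the bad matrices $A$ form a null set.
\end{proof}

\section{Asymptotic Leading Terms}\label{S:asym}

Fix a solution satisfying (G0)--(G3). We attach data to each level $k$, compare two consecutive levels, and then prove parts (i) and (ii) of Theorem~\ref{main}.

\subsection{Recursive Construction}

Write $N^{[k]}=Q_kP_k$ for the factorization in (G3). Let $A_k(u_1,\dots,u_k)$ be the $k\times k$ matrix given by Proposition~\ref{dict}(b), so that $A_n=A$. Choose $\Lambda_k=\diag(\lambda^{(k)}_i)$ with $q^{\lambda_i^{(k)}}=\ell_i^{(k)}$ and $\Lambda_n=\Lambda$. Since $\prod_i\ell^{(k)}_i=a_1\cdots a_k$, we can arrange \eqref{trace}.

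We now fix $k$ and use the prime convention, so that $N$ stands for $N^{[k]}$ and $N'$ for $N^{[k-1]}$. Put
\[
d^-=\frac{\det Q}{\det Q'},\qquad d^+=\frac{\det P}{\det P'},\qquad
\xi=d^-Q^{-1}e_k=\frac{\operatorname{adj}(Q)e_k}{\det Q'}.
\]
The functions $d^\pm$ are independent of $u$. By (G2), a nonzero left null vector of $N(\ell_i)$ has a nonzero last entry. So \eqref{K} shows that $\xi(\ell_i)$ is a nonzero eigenvector of $A_k$ with eigenvalue $\ell_i$. Define the invertible matrix $F_k$ by
\[
(F_k)_{*i}=u_k^{\lambda_i-\alpha_k}\xi(\ell_i).
\]
Let $K^{(k)}$ be the matrix \eqref{K} for the pair $(A_k,F_k)$. By this normalization,
\begin{equation}\label{Kik}
K^{(k)}_{ik}=u_k^{\alpha_k-\lambda_i}\mathcal B^{(k)}_i,\qquad
\mathcal B_i^{(k)}:=\frac{\prod_s(\ell'_s/\ell_i)_\infty}{\prod_{s\ne i}(\ell_s/\ell_i)_\infty}.
\end{equation}
The row $K^{(k)}_{i*}$ is the left null vector of $N(\ell_i)$ with this last entry. Hence \eqref{flow} shows that $K^{(k)}_{ij}u_j^{\lambda_i-\alpha_j}$ is independent of $u$. The matrix $K$ of the given solution has the same property, so
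\begin{equation}\label{top}
W=F_nH,\qquad K=H^{-1}K^{(n)},\qquad\text{with $H$ constant, diagonal and invertible.}
\end{equation}

For $k\ge2$ and $r<k$, put
\begin{equation}\label{sigma}
\sigma_r=\sigma^{(k-1)}_r=-\frac{\ell'_r\,u_k^{\lambda'_r-\alpha_k}}{(q)_\infty\,d^+(\ell'_r)}\;K'_{r*}N_{\hat kk}(\ell'_r),\qquad
\phi_r=N_{k\hat k}(\ell'_r)P'(\ell'_r)^{-1}F'_{*r}.
\end{equation}

\begin{lem}\label{schur}
The number $\sigma_r$ is independent of $u$ and is nonzero. Moreover,
\[
(q)_\infty\,\phi_r\sigma_r=\ell'_r\,u_k^{\lambda'_r-\alpha_k}\,\frac{\prod_s(\ell_s/\ell'_r)_\infty}{\prod_{s\ne r}(\ell'_s/\ell'_r)_\infty}.
\]
\end{lem}

\begin{proof}
By \eqref{flow}, $N_{jk}(\ell'_r)$ is a constant times $u_j^{\lambda'_r-\alpha_j}u_k^{\alpha_k-\lambda'_r}$. This gives the independence of $u$. Now multiply the Schur complement identity $d^-d^+=N_{kk}-N_{k\hat k}P'^{-1}Q'^{-1}N_{\hat kk}$ by $(\ell'_r/\mu)_\infty$, and let $\mu\to\ell'_r$. By \eqref{K} this yields the formula. Its right side is nonzero by (G2).
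\end{proof}

As in \cite{LTX}, define the constant $k\times k$ matrix $G_k$ by
\[
(G_k)_{ri}=\frac{\sigma_r}{\ell_i-\ell'_r}\quad(r<k),\qquad (G_k)_{ki}=1.
\]
It is invertible. Indeed, if $G_kh=0$, then $\sum_ih_i/(\ell_i-\mu)$ vanishes at the $k-1$ points $\ell'_r$ and to second order at infinity, so it vanishes identically.

\subsection{The One-Step Limit}\label{S:step}

\begin{pro}\label{step}
Let $2\le k\le n$, and fix $u_1,\dots,u_{k-1}$. As $u_k\to\infty$,
\[
\diag\bigl(u_k^{\Lambda_{k-1}}F_{k-1}^{-1},\,u_k^{\alpha_k}\bigr)\,F_k\,u_k^{-\Lambda_k}\longrightarrow G_k,\qquad
A_k^{[k-1]}\longrightarrow A_{k-1}.
\]
\end{pro}

\begin{proof}
Let $S=(Q^{-1})_{*\hat k}$ and $X=P_{*\hat k}P'^{-1}$. The two block columns of $Q^{-1}N=P$, after elimination of $S$ from the second, give
\begin{equation}\label{two}
X=SQ'+\xi f,\qquad \xi=\frac{P_{*k}}{d^+}-Xg,\qquad\text{where}\quad
f=\frac{N_{k\hat k}P'^{-1}}{d^-},\quad g=\frac{Q'^{-1}N_{\hat kk}}{d^+}.
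\end{equation}
Write $u_k=q^{-m}u_k^0$. By \eqref{flow}, $f$ and $g$ depend on $m$ only through the factors $(\mu/a_k)^{-m}$ and $(\mu/a_k)^m$, respectively.

The zero sets of $\det Q$, $\det P$, $\det Q'$ and $\det P'$ are pairwise disjoint. Let $\mathcal D_-$ be the union of a small disc about $0$ and small discs about the finitely many zeros of $\det Q'$ outside it. Define $\mathcal D_+$ in the same way from $\infty$ and $\det P'$. We take the discs so small that:
\begin{itemize}
\item their closures are disjoint, and their boundaries avoid all four zero sets;
\item $\overline{\mathcal D_-}$ contains no $\ell_i$ and no zero of $\det P$, and $\overline{\mathcal D_+}$ contains no zero of $\det Q$;
\item $\rho_-:=\max_{\partial\mathcal D_-}|\nu|$ is less than $\rho_+:=\min_{\partial\mathcal D_+}|\nu|$;
\item apart from the discs about the points $\ell'_r$, the set $\mathcal D_-$ lies in $|\nu|\le\rho_0$, where $\rho_0<\min_r|\ell'_r|$.
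\end{itemize}
The last two conditions can be met because $\ell'$ is shrinking. Orient $\partial\mathcal D_\pm$ as boundaries, and put
\[
\mathcal C_\pm h(\mu)=\frac1{2\pi\mathrm i}\oint_{\partial\mathcal D_\pm}\frac{h(\nu)\,d\nu}{\mu-\nu}.
\]
The function $\xi$ is holomorphic off $\mathcal D_-$ with $\xi(\infty)=e_k$, and $P_{*k}/d^+$ is holomorphic on $\overline{\mathcal D_-}$. Likewise, $X$ is holomorphic off $\mathcal D_+$, and $SQ'$ is holomorphic on $\overline{\mathcal D_+}$ with value $J=\binom I0$ at infinity. So Cauchy's formula turns \eqref{two} into
\[
\xi=e_k-\mathcal C_-(Xg)\quad\text{off }\overline{\mathcal D_-},\qquad
X=J+\mathcal C_+(\xi f)\quad\text{off }\overline{\mathcal D_+}.
\]
Define $\mathcal Hh=\mathcal C_-(\mathcal C_+(hf)\,g)$ for continuous scalar functions $h$ on the compact set $\partial\mathcal D_+\cup\{\ell_1,\dots,\ell_k\}$. In the supremum norm, $\|\mathcal H\|=O((\rho_-/\rho_+)^m)\to0$. The column $\hat\xi=\diag(F'^{-1},1)\xi$ satisfies, entry by entry,
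\[
(1+\mathcal H)\hat\xi_k=1,\qquad (1+\mathcal H)\hat\xi_r=-\mathcal C_-\bigl((F'^{-1}g)_r\bigr)\quad(r<k).
\]
By \eqref{K} and \eqref{sigma}, the residue of $g$ at $\ell'_s$ is $-u_k^{\alpha_k-\lambda'_s}\sigma_sF'_{*s}$. Hence the last right side equals
\[
u_k^{\alpha_k-\lambda'_r}\frac{\sigma_r}{\mu-\ell'_r}+O(|\rho_0/a_k|^m).
\]
The error is negligible, since $u_k^{\alpha_k-\lambda'_r}$ is a constant multiple of $(\ell'_r/a_k)^m$. The Neumann series for $(1+\mathcal H)^{-1}$ now gives, uniformly on our compact set,
\begin{equation}\label{xi}
\hat\xi_k\to1,\qquad u_k^{\lambda'_r-\alpha_k}\hat\xi_r\to\frac{\sigma_r}{\mu-\ell'_r}.
\end{equation}
Taking $\mu=\ell_i$ proves the first limit.

For the second, write $Q^{-1}=I+B/\mu+\cdots$ and $Q'^{-1}=I+B'/\mu+\cdots$. By \eqref{QP}, $A_k=B-qUBU^{-1}$, and the same formula holds at level $k-1$. Integrate the first equation of \eqref{two} over $\partial\mathcal D_+$. This shows that the coefficient of $1/\mu$ in $SQ'$ is $\frac1{2\pi\mathrm i}\oint_{\partial\mathcal D_+}\xi f\,d\nu$. Its first $k-1$ rows form the matrix $B^{[k-1]}-B'$, and they are $O((\rho_-/\rho_+)^m)$ by \eqref{xi}. Hence $A_k^{[k-1]}\to A_{k-1}$.
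\end{proof}

\subsection{Iterated Limits}

Let a hat denote extension to size $n$ by an identity block. Put $\hat F_0=I$ and
\[
W_k=\hat F_k\hat G_{k+1}\cdots\hat G_nH,\qquad \Phi_k=W_k[\Lambda]_qW_k^{-1},\qquad 0\le k\le n.
\]
Then $(\Phi_n,W_n)=(\Phi,W)$ by \eqref{top}, and $(\Phi_0,W_0)$ is constant.

\begin{proof}[Proof of Theorem~\ref{main}(i) and (ii) for $|q|<1$]
By the definition of $G_s$, the first $s-1$ rows of $G_sq^{\Lambda_s}G_s^{-1}$ are $(q^{\Lambda_{s-1}}\mid\sigma^{(s-1)})$. Fix $k$ and put $\Pi_s=(\hat F_k\hat G_{k+1}\cdots\hat G_s)^{[s]}$ for $s\ge k$. Descending induction on $s$ gives
\begin{equation}\label{GZ}
(I+(q-1)\Phi_k)^{[s]}=\Pi_sq^{\Lambda_s}\Pi_s^{-1},\qquad
(q-1)(\Phi_k)_{1\dots s,\,s+1}=\Pi_s\sigma^{(s)}\quad(s<n).
\end{equation}
The first matrix has determinant $a_1\cdots a_s$. For $k=0$, this and (G1) prove (i), with $[\Phi_0^{[s]}]^q=\Pi_s\Lambda_s\Pi_s^{-1}$. For general $k$, it shows that we may take
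\[
D_k=\hat F_k\Lambda_k^+\hat F_k^{-1},\qquad \Lambda_k^+:=\diag(\Lambda_k,\alpha_{k+1},\dots,\alpha_n).
\]

By Proposition~\ref{step}, the iterated limit in \eqref{La} sends $A^{[k]}$ to $A_k$. For $s\ge k$, it sends $\det A^{[s]}$ to the constant $\det A_s=a_1\cdots a_s$. Thus $\delta_k\Phi\to\delta_k\Phi_k$. This is \eqref{La}, with the logarithm on the branch that is continuous at the limit.

The expression under the limit in \eqref{Lc} telescopes to
\[
\Xi=\prod_{s=1}^n\Bigl(u_s^{\Lambda^+_{s-1}}\hat F_{s-1}^{-1}\hat F_su_s^{-\Lambda^+_s}\Bigr)\cdot H .
\]
The $s$-th factor depends only on $u_1,\dots,u_s$. For $s\ge2$ it tends to $\hat G_s$ as $u_s\to\infty$, by Proposition~\ref{step}. The first factor equals $I=\hat G_1$, because $\xi=1$ at level one. This proves \eqref{Lc}. The expression in \eqref{Lb} is $\Xi[\Lambda]_q\Xi^{-1}$, so \eqref{Lb} follows.
\end{proof}

\begin{rmk}
By Propositions~\ref{shift} and~\ref{dict}(b) in rank $k$, the pair $(A_k,F_k)$ satisfies the rank $k$ equations \eqref{iso} wherever their coefficients are defined. So $(\Phi_k,W_k)$ is the deformation at level $(k,n)$ of \cite{LTX}.
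\end{rmk}

\section{Explicit Formulas for the Central Connection Matrix}\label{S:formula}

It remains to compute $K$, and to transfer the theorem to $|q|>1$. We end with the rank-two case.

\subsection{The Case $|q|<1$}

Let $\mathcal E^{(s)}_r$ be the spectral projector of $\Phi_0^{[s]}$ for the eigenvalue $[\lambda_r^{(s)}]_q$. Cramer's rule gives
\begin{equation}\label{cramer}
\eta^{(s)}_r=e_s^\top\mathcal E^{(s)}_r(\Phi_0)_{1\dots s,\,s+1}\qquad(s<n).
\end{equation}
Take $k=0$ in \eqref{GZ}. The last row of $\Pi_s$ then consists of ones, and so
\begin{equation}\label{eta}
\sigma^{(s)}_r=(q-1)\eta^{(s)}_r,\qquad H=\diag(\eta^{(n)}_1,\dots,\eta^{(n)}_n).
\end{equation}

\begin{pro}\label{rec}
For $j<k$, we have $K^{(k)}_{ij}=\sum_{r<k}u_k^{\lambda'_r-\lambda_i}\,\mathcal S^{(k)}_{ir}(u_k/u_j)\,K^{(k-1)}_{rj}$, where
\[
\mathcal S^{(k)}_{ir}(\tau)=\frac{\ell_i-\ell'_r}{\sigma_r}
\prod_{s\ne i}\frac{(\ell_s/\ell'_r)_\infty}{(\ell_s/\ell_i)_\infty}
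\prod_{s\ne r}\frac{(\ell'_s/\ell_i)_\infty}{(\ell'_s/\ell'_r)_\infty}\,
\frac{\vartheta(\tau\ell'_r/\ell_i)}{\vartheta(\tau)}.
\]
\end{pro}

\begin{proof}
Put $\gamma=N_{k\hat k}N'^{-1}$ and $\tau=u_k/u_j$. By \eqref{N}, $\gamma_j(q\mu)=\tau\gamma_j(\mu)$. The poles of $\gamma_j$ are simple and lie on the spirals $\ell'_rq^\Z$. By \eqref{K}, $(\ell'_r/\mu)_\infty\gamma_j(\mu)\to\phi_rK'_{rj}$ as $\mu\to\ell'_r$. Hence
\[
\gamma_j(\mu)=(q)_\infty\sum_r\phi_rK'_{rj}\,\frac{\vartheta(\tau\ell'_r/\mu)}{\vartheta(\tau)\,\vartheta(\ell'_r/\mu)},
\]
because the difference is holomorphic on $\C^*$ with multiplier $\tau\notin q^\Z$.

From $K^{(k)}_{i*}N(\ell_i)=0$ we get $K^{(k)}_{ij}=-K^{(k)}_{ik}\gamma_j(\ell_i)$. Now insert \eqref{Kik} and Lemma~\ref{schur}, and use
\[
(\ell'_r/\ell_i)_\infty(\ell_i/\ell'_r)_\infty=(1-\ell_i/\ell'_r)\,\vartheta(\ell'_r/\ell_i).\qedhere
\]
\end{proof}

Iterating from level $n$ down to level $j$, and using \eqref{Kik}, \eqref{top} and \eqref{eta}, we obtain
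\begin{equation}\label{path}
K_{rj}=\frac1{\eta_r^{(n)}}\sum_{(i_j,\dots,i_n=r)}u_j^{\alpha_j-\lambda^{(j)}_{i_j}}\mathcal B^{(j)}_{i_j}
\prod_{k=j+1}^nu_k^{\lambda^{(k-1)}_{i_{k-1}}-\lambda^{(k)}_{i_k}}\mathcal S^{(k)}_{i_ki_{k-1}}(u_k/u_j).
\end{equation}
The definition of $\Gamma_q$, with \eqref{trace} and \eqref{eta}, gives
\[
\mathcal B^{(k)}_i=(1-q)^{\alpha_k-\lambda_i}\,\mathsf b^{(k)}_i,\qquad
\mathcal S^{(k)}_{ir}(\tau)=\Bigl(\frac{1-q}{\tau}\Bigr)^{\lambda'_r-\lambda_i}\mathsf t^{(k)}_{ir}(\tau).
\]
The powers telescope, so $K_{rj}=((1-q)u_j)^{\alpha_j-\lambda^{(n)}_r}\Sigma_{rj}/\eta_r^{(n)}$. With Proposition~\ref{conn}, this proves \eqref{Cless}.

\subsection{The Case $|q|>1$}\label{S:more}

By Lemma~\ref{alg}, $(A^\top,W^{-\top})$ is a solution for the base $p=q^{-1}$, with exponents $-\ba$ and $-\Lambda$. Mark its data by $\vee$. In this subsection, $(\cdot)_\infty$ and $\vartheta$ have base $p$. Define $\Phi_k$ and $W_0$ by
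\[
I+(q-1)\Phi_k=(I+(p-1)\Phi_k^\vee)^\top,\qquad W_0=(W_0^\vee)^{-\top}.
\]
Then the $\ell^{(k)}_i$ are unchanged and $D_k=-(D_k^\vee)^\top$. Parts (i) and (ii) follow by transposition and inversion.

If $Y$ solves \eqref{sys}, then $Y^\vee=Y^{-\top}$ solves $Y^\vee(px)=(A^\top-yU)Y^\vee(x)$ with $y=p(1-q)x$. Moreover $e_q(u_jx/a_j)^{-1}=1/(u_jy/a_j)_\infty$. So the proof of Proposition~\ref{conn} applies with this $y$, and it gives
\begin{equation}\label{Cdual}
C_{jr}=K^\vee_{rj}\,x^{\lambda^{(n)}_r-\alpha_j}\frac{\vartheta(u_jy/\ell^{(n)}_r)}{\vartheta(u_jy/a_j)}
=K^\vee_{rj}\,(qx)^{\lambda^{(n)}_r-\alpha_j}\frac{\theta_p((q-1)xu_j/\ell^{(n)}_r)}{\theta_p((q-1)xu_j/a_j)}.
\end{equation}

We now express $K^\vee$ in the coordinates of $(\Phi_0,W_0)$. Put $\sigma_r=(q-1)\eta'_r$ and
\[
\pi_i=\pi_i^{(k)}=(\mathcal E_i^{(k)})_{kk}=\frac{\prod_s(\ell_i-\ell'_s)}{\prod_{s\ne i}(\ell_i-\ell_s)}.
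\]
Let $b$ and $c$ be the $(\hat k,k)$ and $(k,\hat k)$ blocks of $I+(q-1)\Phi_0^{[k]}$. By \eqref{cramer}, $\sigma_r=e_{k-1}^\top\mathcal E'_rb$ and $\sigma_r^\vee=c\,\mathcal E'_re_{k-1}$. Since $\mathcal E'_r$ has rank one, $\sigma_r\sigma_r^\vee=\pi'_r\cdot c\,\mathcal E'_rb$. By the Schur complement formula, $-c\,\mathcal E'_rb$ is the residue of $\prod_s(\mu-\ell_s)/\prod_s(\mu-\ell'_s)$ at $\ell'_r$. Thus
\[
\sigma_r\sigma_r^\vee=-\pi'_r\frac{\prod_s(\ell'_r-\ell_s)}{\prod_{s\ne r}(\ell'_r-\ell'_s)},\qquad
\eta^{(n)}_r\eta^{(n)\vee}_r=(W_0)_{nr}(W_0^{-1})_{rn}=\pi^{(n)}_r.
\]
Using $(t)_\infty=(1-t)(pt)_\infty$ and $\vartheta(t)=-t\,\vartheta(1/t)$, we find
\begin{align*}
\frac{\mathcal B_i^\vee}{\pi_i}&=\frac{\prod_s(p\ell'_s/\ell_i)_\infty}{\prod_{s\ne i}(p\ell_s/\ell_i)_\infty}=(1-p)^{\lambda_i-\alpha_k}\,\mathsf b^{(k)}_i,\\
\frac{\pi'_r}{\pi_i}\mathcal S^\vee_{ir}(\tau)&=\frac{\sigma_r}{\ell_i-\ell'_r}
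\prod_{s\ne i}\frac{(p\ell_s/\ell'_r)_\infty}{(p\ell_s/\ell_i)_\infty}
\prod_{s\ne r}\frac{(p\ell'_s/\ell_i)_\infty}{(p\ell'_s/\ell'_r)_\infty}\,
\frac{\vartheta(\ell_i/(\tau\ell'_r))}{\vartheta(1/\tau)}
=\Bigl(\frac{1-p}{\tau}\Bigr)^{\lambda_i-\lambda'_r}\mathsf t^{(k)}_{ir}(\tau).
\end{align*}
In formula \eqref{path} for $K^\vee$, where all exponents change sign, both the factors $\pi$ and the powers telescope. We get
\[
K^\vee_{rj}=\eta^{(n)}_r\,((1-p)u_j)^{\lambda^{(n)}_r-\alpha_j}\,\Sigma_{rj}.
\]
Since $q(1-p)=q-1$, substituting this in \eqref{Cdual} gives \eqref{Cmore}. The proof of Theorem~\ref{main} is complete.\qed

\subsection{Explicit Rank-Two Formulas}

Let $n=2$ and $|q|<1$. Here $\Delta_1=M_{11}\vartheta(a_1/\mu)$, so $\ell^{(1)}_1=a_1$ and $W_0=G_2H$. For $\{i,i'\}=\{1,2\}$, formula \eqref{path} becomes
\[
K_{i1}=\frac{u_2^{\alpha_1-\lambda_i}}{(W_0)_{1i}}\,\frac{(a_2/\ell_i)_\infty}{(\ell_{i'}/\ell_i)_\infty}\,\frac{\vartheta(a_1u_2/(\ell_iu_1))}{\vartheta(u_2/u_1)},\qquad
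K_{i2}=\frac{u_2^{\alpha_2-\lambda_i}}{(W_0)_{2i}}\,\frac{(a_1/\ell_i)_\infty}{(\ell_{i'}/\ell_i)_\infty}.
\]
These agree with the values obtained from the connection formula for ${}_2\varphi_1$ in \cite[Sections 2.5 and 4.3]{LTX}.

\end{document}
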